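\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
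\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\mt}{\emptyset}
\newcommand{\Eq}{\operatorname{E}}
\newcommand{\TS}{\operatorname{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\nor}[1]{\Vert#1\Vert}

\begin{document}

\title[The inverse temperatures of Pimsner algebras]{Entropy and the inverse temperatures of Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the relative Cuntz-Pimsner algebras of a unital C*-correspondence of arbitrary rank, and we determine all inverse temperatures of their rotational action.
These are the tracial entropies, together with the half-line that starts at the least entropy of a trace annihilating the covariance ideal.
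The criterion extends to every quasi-free dynamics and to product systems over $\bZ_+^N$.
We then prove a variational principle: in finite rank the strong entropy of Kakariadis is the maximum of the tracial entropies.
Hence it is the largest critical inverse temperature for every coefficient algebra, and not only for abelian ones.
A dual principle computes the smallest inverse temperature of a full correspondence without reference to traces.
In infinite rank the first principle can fail, but it holds asymptotically along tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

A C*-correspondence $X$ over a C*-algebra $A$ describes one step of an evolution of $A$ that may be irreversible or multivalued.
The creation operators on its Fock module generate the Toeplitz-Pimsner algebra $\T_X$.
Imposing covariance on an ideal $J$ of $A$ produces the quotients $\O(J,X)$, among which is the Cuntz-Pimsner algebra $\O_X$ \cite{Kat04, Pim97}.

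All these algebras carry a rotational action of $\bR$, and one wants to know at which inverse temperatures it has an equilibrium state.
For the Cuntz algebra $\O_d$ the only value is $\log d$ \cite{OP78}, and for the algebra of an irreducible matrix it is the logarithm of the spectral radius \cite{EFW84}.
For general periodic actions any closed set can occur \cite{BEH80}.
In this paper we read off that set from the growth of the tensor powers of $X$.

\subsection{Motivation}

Pinzari, Watatani and Yonetani \cite{PWY00} studied full correspondences of finite rank.
They identified the two extreme inverse temperatures of $\O_X$ through the inner and the outer spectral radius of an operator on the traces of the fixed point algebra.
Laca and Neshveyev \cite{LN04} allowed any rank, and reduced the KMS-condition to the inequality $F\tau \leq e^\be\tau$ for a transfer operator $F$ on the traces of $A$, with equality required on $J$.
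It remains to decide for which $\be$ there is a solution.

Kakariadis \cite{Kak17} approached this by entropy when $X$ has a finite unit decomposition $x = \{x_1,\dots,x_d\}$.
For a tracial state $\tau \in \TS(A)$ he defined
\[
h_X^\tau = \limsup_k \frac1k \log \sum_{|\mu|=k}\tau(\sca{x_\mu,x_\mu})
\quad\text{and}\quad
h_X^s = \inf_x \, \lim_k \frac1k \log \Big\Vert \sum_{|\mu|=k}\sca{x_\mu,x_\mu}\Big\Vert,
\]
the \emph{tracial entropy} and the \emph{strong entropy}.
His main results \cite[Proposition 7.2 and Corollary 7.3]{Kak17} are the following:

\smallskip
\textbf{(a)} the infimum $h_X$ of the positive inverse temperatures of $\T_X$ is $\max\{0,\inf_\tau h_X^\tau\}$;

\textbf{(b)} there are no equilibrium states of infinite type above $h_X^s$;

\textbf{(c)} if $A$ is abelian and $h_X^s>0$, then there is one at $h_X^s$.
\smallskip

\noindent
For finite graphs the phase transitions between $h_X$ and $h_X^s$ are also known \cite{HLRS15, Kak17}.

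Items (a) and (b) were later extended to finite rank product systems over $\bZ_+^N$ \cite{Kak20}, where the strong entropy again appears as an upper bound.
Afsar, Larsen and Neshveyev \cite{ALN20} extended the parametrization of \cite{LN04} to compactly aligned product systems.
Under additional assumptions they found a phase transition at the largest abscissa of convergence of the partition functions.
Goffeng, Rennie and Usachev \cite{GRU19} constructed equilibrium states of $\O_X$ from traces whose partition function diverges at its abscissa.
This leaves the following question.

\begin{quote}
\textbf{Q.} Which numbers, exactly, are the inverse temperatures of $\O(J,X)$? Is the strong entropy critical when $A$ is not abelian?
\end{quote}

\noindent
We answer both parts.
Throughout, $A$ and its left action are unital, as they are in the proofs of \cite{Kak17}.

\subsection{The inverse temperatures}

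The tracial entropy is the exponential growth rate of $\nor{F^k\tau}$, and in this form it makes sense for every $X$.
Put $\La_X := \{h_X^\tau \mid \tau\in\TS(A)\}$.
In Theorem \ref{T:main} and Corollary \ref{C:main} we show, with no assumption on the rank, that
\begin{equation}\label{eq:intro1}
\{\be \in \bR \mid \O(J,X) \text{ has an equilibrium state at } \be\}
= \bR\cap\big(\La_X\cup[h_{J,X},\infty)\big),
\end{equation}
where $h_{J,X} := \inf\{h_X^\tau \mid \tau \in \TS(A),\ \tau|_J=0\}$.
The case $J=(0)$ contains item (a).
The main point is that \emph{every} finite tracial entropy is an inverse temperature of \emph{every} $\O(J,X)$.
Theorem \ref{T:qf} gives the same criterion for arbitrary quasi-free dynamics.

The existence proof belongs to the circle of ideas around Patterson's construction of conformal measures \cite{DU91, Pat76} and the local spectral theory of positive operators \cite{FN88}.
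For crossed products by a homeomorphism, a growth criterion was obtained by Christensen and Thomsen \cite[Theorem 6.2]{CT22}.
In place of Patterson's auxiliary weights we iterate $F$ on a finite-type solution and compare the ratio test with the root test.

\subsection{Entropy}

The inequality $h_X^\tau\leq h_X^s$ is elementary \cite{Kak17}; see also \cite[Proposition 2.3]{PWY00}.
However, the norms in the definition of $h_X^s$ depend on the unit decomposition, and they also see the non-tracial states of $A$.
In Theorem \ref{T:var} we prove that nevertheless
\begin{equation}\label{eq:intro2}
h_X^s = \max\{h_X^\tau \mid \tau\in\TS(A)\}
\end{equation}
for every $X$ of finite rank.
More generally \eqref{eq:intro2} holds when $X$ is countably generated and $\tau\mapsto\nor{F\tau}$ is finite and continuous.
Together with \eqref{eq:intro1} this removes commutativity from item (c).
For full $X$ we obtain the dual formula
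\begin{equation}\label{eq:intro3}
\inf\{h_X^\tau \mid \tau\in\TS(A)\} = \sup_x \, \liminf_k\frac1k\log\min\spec\Big(\sum_{|\mu|=k}\sca{x_\mu,x_\mu}\Big),
\end{equation}
which computes the critical value in item (a) without traces.
The proofs combine a Collatz-Wielandt type separation argument with the comparison theory of Cuntz and Pedersen \cite{CP79}.

As a consequence, the phase transitions in finite rank occur exactly at the tracial entropies (Theorem \ref{T:phase}).
In Section \ref{S:ps} we extend \eqref{eq:intro1} to compactly aligned product systems over $\bZ_+^N$, and we show that the upper bound of \cite{Kak20} is always attained.

Section \ref{S:ex} shows that the remaining hypotheses cannot be dropped.
There is a countably generated correspondence over an AF algebra for which $\tau \mapsto \nor{F\tau}$ is bounded and \eqref{eq:intro2} fails.
What survives is an asymptotic form of \eqref{eq:intro2} along the $X^{\otimes k}$.
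Over non-unital algebras, the tracial entropies do not determine the inverse temperatures of $\O_X$.

\section{Preliminaries}

\subsection{Kubo-Martin-Schwinger states}

Let $\si$ be an action of $\bR$ on a unital C*-algebra $\A$ and let $\be\in\bR$.
We write $\Eq_\be(\A)$ for the set of $\si$-invariant states $\vphi$ with $\vphi(fg)=\vphi(g\si_{i\be}(f))$ for all analytic $f,g$, and we set
\[
\Sigma(\A) := \{\be\in\bR \mid \Eq_\be(\A)\neq\mt\}.
\]
We need two standard facts \cite[Section 5.3]{BR97}.
First, if $\vphi_j\in\Eq_{\be_j}(\A)$ and $\be_j\to\be$, then every weak*-cluster point of $(\vphi_j)$ is in $\Eq_\be(\A)$.
Hence $\Sigma(\A)$ is closed.
Secondly, $\{f \mid \vphi(f^*f)=0\}$ is a closed two-sided ideal for every $\vphi\in\Eq_\be(\A)$.

\subsection{C*-correspondences}

We keep the notation of \cite{Kak17}.
Thus $X$ is a right Hilbert module over a unital C*-algebra $A$, with a unital $*$-homomorphism $\phi_X\colon A\to\L X$, and $\theta_{\xi,\eta}\zeta=\xi\sca{\eta,\zeta}$.
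We say that $X$ has \emph{finite rank} if $1_X=\sum_{i=1}^d\theta_{x_i,x_i}$ for some $x_1,\dots,x_d \in X$.

The Fock representation $(\pi,t)$ generates $\T_X$, and $\psi_t\colon\K X\to\T_X$ is the $*$-homomorphism with $\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$.
For a closed ideal $J\subseteq\phi_X^{-1}(\K X)$, the algebra $\O(J,X)$ is the quotient of $\T_X$ by the ideal generated by
\[
f_a := \pi(a)-\psi_t(\phi_X(a)) \quad\text{for } a\in J.
\]
We have $f_a=\pi(a)p_0$ for the vacuum projection $p_0$, and so $f_a^*f_a=f_{a^*a}$.
Unless stated otherwise the action is the rotational one, given by $\si_r(\pi(a))=\pi(a)$ and $\si_r(t(\xi))=e^{ir}t(\xi)$.
The \emph{restriction to $A$} of a state of $\O(J,X)$ is its composition with $A\to\O(J,X)$.

\subsection{The transfer operator}

A \emph{trace} on $A$ will mean a positive tracial linear functional.
For a trace $\tau$, a Hilbert $A$-module $Y$ and $0\leq S\in\L Y$, put
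\begin{equation}\label{eq:ind}
\Tr_\tau(S) := \sup_E\sum_{\xi\in E}\tau(\sca{\xi,S\xi}),
\end{equation}
where $E$ runs over the finite families in $Y$ with $e_E:=\sum_{\xi\in E}\theta_{\xi,\xi}\leq1$.
By \cite[Theorem 1.1]{LN04} this is a tracial weight with $\Tr_\tau(\theta_{\xi,\eta})=\tau(\sca{\eta,\xi})$.
Moreover the supremum equals the limit along any approximate unit of $\K Y$ of the form $(e_E)$.

The \emph{transfer operator} of $X$ is $F\tau:=\Tr_\tau\circ\,\phi_X$.
We write $\nor{F\tau}:=\Tr_\tau(1_X)\in[0,\infty]$.
When this number is finite, $F\tau$ is again a trace.
As long as the iterates are finite, $F^k$ is the transfer operator of $X^{\otimes k}$ \cite[Proposition 1.2]{LN04}.

\begin{lemma}\label{L:F}
The transfer operator has the following properties.
\begin{enumerate}
\item The function $\tau\mapsto F\tau(a)$ is weak*-lower semicontinuous for every $a\geq0$.
\item $F$ is positively homogeneous and order preserving, and $F(\sum_n\tau_n)=\sum_nF\tau_n$ whenever $\sum_n\nor{\tau_n}<\infty$.
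\item If $\tau_j\to\tau$ in the weak*-topology and $\sup_j\nor{F\tau_j}<\infty$, then $F\tau_j(a)\to F\tau(a)$ for all $a\in\phi_X^{-1}(\K X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i), homogeneity and monotonicity are immediate from \eqref{eq:ind}.
Finite additivity follows by writing the supremum as a limit.
Countable additivity then follows from monotonicity and (i).
For (iii), the functionals $\Tr_{\tau_j}$ are uniformly bounded on $\K X$, and $\Tr_\tau$ is bounded by (i).
They converge to $\Tr_\tau$ at every $\theta_{\xi,\eta}$, and hence on all of $\K X$.
\end{proof}

\begin{theorem}[Laca-Neshveyev]\label{T:LN}
Let $\be\in\bR$.
A state $\tau$ of $A$ is the restriction of a state in $\Eq_\be(\O(J,X))$ if and only if it is tracial and $F\tau\leq e^\be\tau$, with equality on $J$.
\end{theorem}

\begin{proof}
For $J=(0)$ this is \cite[Theorems 2.1 and 3.5]{LN04}.
For general $J$ we repeat the argument of \cite[Theorem 2.5]{LN04}.
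If $\vphi\in\Eq_\be(\T_X)$ restricts to $\tau$, then the KMS-condition gives $\vphi\psi_t=e^{-\be}\Tr_\tau$ on $\K X$.
Hence $\vphi(f_a^*f_a)=(\tau-e^{-\be}F\tau)(a^*a)$ for $a\in J$.
The left kernel of $\vphi$ is an ideal, so $\vphi$ factors through $\O(J,X)$ exactly when all these numbers are zero.
\end{proof}

\section{Characterization of the inverse temperatures}

\begin{definition}
The \emph{entropy} of a non-zero trace $\tau$ is
\[
h_X^\tau:=\limsup_k\frac1k\log\nor{F^k\tau}
\]
if all $F^k\tau$ are finite, and $h_X^\tau:=\infty$ otherwise.
We set
\[
\La_X:=\{h_X^\tau \mid \tau\in\TS(A)\}
\quad\text{and}\quad
h_{J,X}:=\inf\{h_X^\tau \mid \tau\in\TS(A),\ \tau|_J=0\}.
\]
\end{definition}

We use the conventions $\log0=-\infty$, $\inf\mt=\infty$ and $\sup\mt=-\infty$.
In finite rank $h_X^\tau$ is the entropy of \cite{Kak17}, except that the value $0$ is assigned there to sequences that are eventually zero.
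This makes no difference at positive $\be$.
Entropy is unchanged by rescaling $\tau$, and it is monotone in $\tau$.
If $\La_X \neq \mt$ then it has a maximum, since the entropy of $\sum_n2^{-n}\tau_n$ dominates that of each $\tau_n$.

\begin{proposition}\label{P:exist}
Let $\tau$ be a trace with $h_X^\tau=\be\in\bR$.
Then there is a $\nu\in\TS(A)$ such that $F\nu\leq e^\be\nu$, with equality on $\phi_X^{-1}(\K X)$.
\end{proposition}

\begin{proof}
Put $L:=e^{-\be}F$, so that $\limsup_k\nor{L^k\tau}^{1/k}=1$.
Fix $z\in(0,1)$.
The series $\rho:=\sum_{k\geq0}z^kL^k\tau$ converges in norm, and $zL\rho=\rho-\tau\leq\rho$.
Hence the traces $\rho_k:=L^k\rho$ are finite and satisfy
\[
z\rho_{k+1}\leq\rho_k \quad\text{and}\quad \rho_k\geq L^k\tau.
\]
There is a $k$ with $\nor{\rho_{k+1}}>z\nor{\rho_k}$.
Indeed, otherwise $\nor{L^k\tau}\leq\nor{\rho_k}\leq z^k\nor{\rho}$ for all $k$, which contradicts the choice of $L$.
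For this $k$ we have $\rho_k\neq0$, and $\nu_z:=\rho_k/\nor{\rho_k}$ is a tracial state with
\[
\nu_z-zL\nu_z\geq0 \quad\text{and}\quad \nor{\nu_z-zL\nu_z}=1-z\nor{L\nu_z}<1-z^2.
\]
In particular $\nor{L\nu_z}\leq z^{-1}$, and $\nor{\nu_z-L\nu_z}\to0$ as $z\uparrow1$.

Since $A$ is unital, a subnet of $(\nu_z)$ converges to some $\nu\in\TS(A)$ as $z\uparrow1$.
Along this subnet $L\nu_z\to\nu$ as well.
Lemma \ref{L:F}(i) gives $L\nu\leq\nu$, and Lemma \ref{L:F}(iii) gives equality on $\phi_X^{-1}(\K X)$.
\end{proof}

\begin{theorem}\label{T:main}
Let $X$ be a unital C*-correspondence over $A$, let $J\subseteq\phi_X^{-1}(\K X)$ be an ideal and let $\be\in\bR$.
Then $\Eq_\be(\O(J,X))\neq\mt$ if and only if there is a $\tau\in\TS(A)$ such that
\begin{enumerate}
\item $h_X^\tau=\be$, or
\item $h_X^\tau\leq\be$ and $\tau|_J=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L:=e^{-\be}F$ and let $\tau$ be the restriction of a state in $\Eq_\be(\O(J,X))$.
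Then $L\tau\leq\tau$ by Theorem \ref{T:LN}, and so $h_X^\tau\leq\be$.
If $L\tau=\tau$ then (i) holds.
Otherwise $\tau-L\tau$ is a non-zero trace that vanishes on $J$ and is dominated by $\tau$.
Its normalization satisfies (ii).

Conversely, in case (i) we apply Proposition \ref{P:exist} and Theorem \ref{T:LN}.
In case (ii) we may therefore assume that $h_X^\tau<\be$.
Then $\rho:=\sum_{k\geq0}L^k\tau$ is a trace, and $\rho-L\rho=\tau$ is positive and vanishes on $J$.
Thus Theorem \ref{T:LN} applies to $\rho/\nor{\rho}$.
\end{proof}

\begin{corollary}\label{C:main}
For every unital C*-correspondence $X$ and every ideal $J\subseteq\phi_X^{-1}(\K X)$ we have
\[
\Sigma(\O(J,X))=\bR\cap\big(\La_X\cup[h_{J,X},\infty)\big).
\]
If $\inf\La_X$ is finite, then it belongs to $\La_X$ and it is the least inverse temperature of every $\O(J,X)$.
In all cases $h_X=\max\{0,\inf\La_X\}$.
\end{corollary}

\begin{proof}
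Theorem \ref{T:main} gives the first formula, except possibly for the point $h_{J,X}$ when it is finite.
That point is in $\Sigma(\O(J,X))$ because this set is closed.
Taking $J=(0)$ gives the formula for $h_X$.
If $\be:=\inf\La_X$ is finite, it also gives $\be\in\Sigma(\T_X)$.
Theorem \ref{T:main} then provides a $\tau$ with $h_X^\tau\leq\be$, and so $\be\in\La_X$.
\end{proof}

The argument is not tied to the rotational action.
Let $\al$ be a strongly continuous one-parameter automorphism group of $A$.
Let $U$ be a strongly continuous one-parameter group of isometries of $X$ with
\[
U_r(a\xi)=\al_r(a)U_r\xi \quad\text{and}\quad \sca{U_r\xi,U_r\eta}=\al_r(\sca{\xi,\eta}).
\]
If $J$ is $\al$-invariant, then $(\al,U)$ induces the \emph{quasi-free dynamics} on $\O(J,X)$.
For a positive $(\al,\be)$-KMS functional $\om$ on $A$ and $0 \leq S \in \L X$, put
\[
\kappa_\om(S):=\sup_E\sum_{\xi\in E}\om(\sca{U_{i\be/2}\xi,SU_{i\be/2}\xi})
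\quad\text{and}\quad
L_\be\om:=\kappa_\om\circ\phi_X,
\]
where now $E$ lies in the domain of $U_{i\be/2}$ and $e_E\leq1$.

We use the following facts from \cite[Theorems 3.2 and 3.5]{LN04}.
The supremum is again a limit along approximate units $(e_E)$, and $\kappa_\om(\theta_{\xi,\xi})=\om(\sca{U_{i\be/2}\xi,U_{i\be/2}\xi})$ for analytic $\xi$.
If $L_\be\om$ is finite then it is an $(\al,\be)$-KMS functional.
The restrictions to $A$ of the KMS-states of $\T_X$ at $\be$ are exactly the $(\al,\be)$-KMS states with $L_\be\om\leq\om$.

Define the \emph{pressure} by $P(\om,\be):=\limsup_kk^{-1}\log\nor{L_\be^k\om}$, with the value $\infty$ if some iterate is infinite.

\begin{theorem}\label{T:qf}
The quasi-free dynamics on $\O(J,X)$ has an equilibrium state at $\be\in\bR$ if and only if there is an $(\al,\be)$-KMS state $\om$ of $A$ such that either $P(\om,\be)=0$, or $P(\om,\be)\leq0$ and $\om|_J=0$.
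\end{theorem}

\begin{proof}
By the quoted facts, the proofs of Lemma \ref{L:F} and Theorem \ref{T:LN} apply with $L_\be$ in place of $e^{-\be}F$ and KMS functionals in place of traces.
Here one uses that the $\theta_{\xi,\xi}$ with $\xi$ analytic span a dense subspace of $\K X$.
The positive $(\al,\be)$-KMS functionals form a weak*-closed cone, which contains $\om-\om'$ whenever it contains $\om\geq\om'$.
No other property of traces was used in Proposition \ref{P:exist} or Theorem \ref{T:main}.
Hence those proofs apply verbatim with $L:=L_\be$.
\end{proof}

\section{Entropy}

In this section $X$ is countably generated.
A \emph{unit decomposition} is a sequence $x=(x_i)$ with $\sum_i\theta_{x_i,x_i}=1_X$ in the strict topology.
These exist by Kasparov's Stabilization Theorem, and we pad finite ones with zeros.
Define the completely positive maps
\[
R_{x,n}(a):=\sum_{i\leq n}\sca{x_i,ax_i} \quad\text{for } a \in A.
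\]
Then $R_{x,n}^k(1)$ is the sum of the $\sca{x_\mu,x_\mu}$ over the words $\mu$ of length $k$ on $n$ symbols, where $x_\mu$ is the corresponding elementary tensor.

\begin{definition}
For a unit decomposition $x$ put $M_k(x):=\sup_n\nor{R_{x,n}^k(1)}$ and $m_k(x):=\sup_n\min\spec(R_{x,n}^k(1))$.
Set
\[
h_X^x:=\limsup_k\frac1k\log M_k(x)
\quad\text{and}\quad
\ell_X^x:=\liminf_k\frac1k\log m_k(x),
\]
with $h_X^x:=\infty$ if $M_1(x)=\infty$.
The \emph{strong entropy} of $X$ is $h_X^s:=\inf_xh_X^x$, and the \emph{lower strong entropy} is $\ell_X^s:=\sup_x\ell_X^x$.
\end{definition}

Note that $M_k(x)\leq M_1(x)^k$.
As long as the previous iterates are finite, induction gives $F^k\tau(a)=\sup_n\tau(R_{x,n}^k(a))$ for $a\geq0$.
Therefore
\begin{equation}\label{eq:easy}
\ell_X^s\leq h_X^\tau\leq h_X^s \quad\text{for all } \tau\in\TS(A).
\end{equation}

To reverse these inequalities we need a supply of unit decompositions.
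Let $\D$ be the set of maps
\[
\Theta(a)=\sum_{j=1}^nu_j^*au_j, \quad\text{where } u_j\in A \text{ and } \sum_{j=1}^nu_ju_j^*=1.
\]
This set is convex and contains the identity, and $\tau\Theta=\tau$ for every trace $\tau$.
For $\xi\in X$ we have $\sum_j\theta_{\xi u_j,\xi u_j}=\theta_{\xi,\xi}$.
So in a unit decomposition we may replace a vector $\xi$ by the vectors $\xi u_j$, and this changes $\sca{\xi,S\xi}$ into $\Theta(\sca{\xi,S\xi})$.

We write $c>0$ when $c$ is positive and invertible.
The next lemma is a finite form of the comparison of positive elements by traces, due to Cuntz and Pedersen \cite{CP79}; see also \cite{Rob09}.
We include a proof of the version we need.

\begin{lemma}\label{L:CP}
Let $b\geq0$ and $c>0$ in $A$ satisfy $\tau(b)<\tau(c)$ for all $\tau\in\TS(A)$, where $\TS(A)$ may be empty.
Then there are $\Theta,\Theta'\in\D$ such that $c-\Theta(b)>0$ and $\Theta'(c)\geq b$.
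\end{lemma}

\begin{proof}
By compactness of $\TS(A)$ we may add a small multiple of $1$ to $b$ and assume that $b>0$.
Suppose that the convex set $\{c-\Theta(b) \mid \Theta\in\D\}$ misses the open cone $\{a \in A_{\rm sa} \mid a>0\}$.
By the Hahn-Banach Theorem there is a state $\om$ with $\om(\Theta(b))\geq\om(c)$ for all $\Theta\in\D$.
For $a>0$ define
\[
\tau(a):=\inf_{\Theta\in\D}\om(\Theta(a))
=\inf\Big\{\om\Big(\sum_jz_j^*z_j\Big) \;\Big|\; \sum_jz_jz_j^*=a\Big\}.
\]
The sums are finite, and the two infima agree by the substitution $z_j=a^{1/2}u_j$.

The first expression shows that $\tau$ is superadditive, positively homogeneous and invariant under unitary conjugation, with $0\leq\tau(a)\leq\om(a)$.
The second shows that it is subadditive, by concatenating families.
Every selfadjoint element is a difference of two positive invertible ones, so $\tau$ extends to a linear functional on $A$.
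This extension is positive and unitarily invariant, and hence it is a trace.
Now
\[
\tau(b)\geq\om(c)\geq\tau(c) \quad\text{and}\quad \om(c)>0.
\]
Thus $\tau\neq0$, and its normalization contradicts the hypothesis.
This proves the existence of $\Theta$.

Let $\Theta$ be given by $u_1,\dots,u_n$.
Put $z_j:=b^{1/2}u_j$ and $z_0:=(c-\Theta(b))^{1/2}$, so that $\sum_{j=0}^nz_j^*z_j=c$.
The elements $v_j:=c^{-1/2}z_j^*$ satisfy $\sum_{j=0}^nv_jv_j^*=1$ and $\sum_{j=0}^nv_j^*cv_j=z_0^2+b\geq b$.
They define $\Theta'$.
\end{proof}

\begin{lemma}\label{L:frame}
Let $Y$ be a countably generated Hilbert $A$-module, let $0\leq S\in\L Y$ and let $c>0$ in $A$.
Suppose that $\Tr_\tau(S)<\tau(c)$ for all $\tau\in\TS(A)$.
Then $Y$ has a unit decomposition $y$ with $\sum_{i\leq n}\sca{y_i,Sy_i}\leq c$ for all $n$.
If $Y$ has finite rank then $y$ can be chosen finite.
\end{lemma}

\begin{proof}
Start with a unit decomposition $x$, finite if possible, and put $b_i:=\sca{x_i,Sx_i}$ and $c_0:=c$.
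We choose $\Theta_i\in\D$ inductively so that $c_i:=c_{i-1}-\Theta_i(b_i)>0$.
Lemma \ref{L:CP} allows this at each step, since
\[
\tau(c_{i-1})-\tau(b_i)=\tau(c)-\sum_{j\leq i}\tau(b_j)\geq\tau(c)-\Tr_\tau(S)>0
\quad\text{for all } \tau\in\TS(A).
\]
Replace each non-zero $x_i$ by the finite block $(x_iu_{ij})_j$ associated to $\Theta_i$.
The resulting sequence $y$ has the required properties.
\end{proof}

\begin{theorem}\label{T:var}
Let $X$ be a countably generated unital C*-correspondence over $A$.
\begin{enumerate}
\item If $\tau\mapsto\nor{F\tau}$ is finite and weak*-continuous on $\TS(A)$, in particular if $X$ has finite rank, then $h_X^s=\sup\La_X$.
\item If $X$ is full then $\ell_X^s=\inf\La_X$.
\item If $\nor{F\tau}<\infty$ for all $\tau\in\TS(A)$, then $\lim_kk^{-1}h^s_{X^{\otimes k}}=\sup\La_X$.
\end{enumerate}
When $X$ has finite rank, the same values of $h_X^s$ and $\ell_X^s$ are obtained by using only finite unit decompositions.
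\end{theorem}

\begin{proof}
We begin with a separation statement.
Let $K$ be a weak*-compact convex set of hermitian functionals on $A$, none of which is positive.
Then
\begin{equation}\label{eq:sep}
\text{there is an } a\geq1 \text{ such that } f(a)<0 \text{ for all } f\in K.
\end{equation}
Indeed, separating $K$ from the weak*-closed cone of positive functionals gives an $a\geq0$ with $\sup_{f\in K}f(a)<0$.
As $K$ is bounded we may add a small multiple of $1$ to $a$, and then rescale.
If $K=\mt$ we take $a=1$.

(i) Let $\la>0$ satisfy $\log\la>\sup\La_X$.
For $0\leq b\leq1$ the functions $\tau\mapsto F\tau(b)$ and $\tau\mapsto F\tau(1-b)$ are lower semicontinuous, and their sum is continuous.
Hence both are continuous, and $K:=\{F\tau-\la\tau \mid \tau\in\TS(A)\}$ is compact and convex.
It contains no positive functional, since $F\tau\geq\la\tau$ implies $h_X^\tau\geq\log\la$.
By \eqref{eq:sep} there is an $a\geq1$ with
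\[
\Tr_\tau(\phi_X(a))<\tau(\la a) \quad\text{for all } \tau\in\TS(A).
\]
Lemma \ref{L:frame} gives a unit decomposition $y$ with $R_{y,n}(a)\leq\la a$ for all $n$.
Then $R_{y,n}^k(1)\leq R_{y,n}^k(a)\leq\la^ka$, and so $h_X^y\leq\log\la$.
Together with \eqref{eq:easy} this proves (i).

(ii) By fullness there are $\xi_1,\dots,\xi_r \in X$ with $\sum_i\sca{\xi_i,\xi_i}>0$.
After rescaling we may assume that $e:=\sum_i\theta_{\xi_i,\xi_i}\leq1$.
Let $x$ be the sequence $\xi_1,\dots,\xi_r$ followed by the image of some unit decomposition under $(1-e)^{1/2}$.
Then $x$ is a unit decomposition with $R_{x,n}(1)>0$ for all $n\geq r$.

Let $\la>0$ satisfy $\log\la<\inf\La_X$.
The compact sets $\{\tau\in\TS(A) \mid \tau R_{x,n}\leq\la\tau\}$ decrease with $n$.
A trace in their intersection would satisfy $F\tau\leq\la\tau$, and so $h_X^\tau\leq\log\la$.
Hence one of them is empty, say for some $n\geq r$.
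Applying \eqref{eq:sep} to $\{\la\tau-\tau R_{x,n} \mid \tau\in\TS(A)\}$ gives an $a\geq1$ with
\[
\tau(\la a)<\tau(R_{x,n}(a)) \quad\text{for all } \tau\in\TS(A).
\]
Since $R_{x,n}(a)>0$, Lemma \ref{L:CP} provides a $\Theta'\in\D$ with $\Theta'(R_{x,n}(a))\geq\la a$.
Replace each of $x_1,\dots,x_n$ by its block associated to $\Theta'$.
We get a unit decomposition $y$ and an $n'$ with $R_{y,n'}(a)\geq\la a$.
Then $R_{y,n'}^k(1)\geq\nor{a}^{-1}\la^k1$, and so $\ell_X^y\geq\log\la$.
Together with \eqref{eq:easy} this proves (ii).
In finite rank, the decompositions $y$ in both (i) and (ii) can be taken finite.

(iii) If $\TS(A)=\mt$, then (i) applies to every $X^{\otimes k}$ and both sides are $-\infty$.
Otherwise put $D_k:=\sup\{\nor{F^k\tau} \mid \tau\in\TS(A)\}$.
We have $D_1<\infty$, for if $\nor{F\tau_n}\geq2^n$ for all $n$ then $F(\sum_n2^{-n}\tau_n)$ is infinite.
Also $D_{k+l}\leq D_kD_l$, and so $\delta:=\lim_kk^{-1}\log D_k$ exists and dominates $\La_X$.

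Choose $\tau_k\in\TS(A)$ with $\nor{F^k\tau_k}\geq D_k/2$, and put $\tau:=\sum_{k\geq1}\tau_k/(k^2+k)$.
Then $\nor{F^k\tau}\geq D_k/(2k^2+2k)$, so that $k^{-1}\log\nor{F^k\tau}\to\delta$.
Hence $\delta=\sup\La_X$, and $h^s_{X^{\otimes k}}\geq k\delta$ by \eqref{eq:easy} applied to $X^{\otimes k}$.
On the other hand, Lemma \ref{L:frame} for $Y=X^{\otimes k}$, $S=1$ and $c=(D_k+\eps)1$ gives $h^s_{X^{\otimes k}}\leq\log(D_k+\eps)$ for every $\eps>0$.
Thus $\delta\leq k^{-1}h^s_{X^{\otimes k}}\leq k^{-1}\log D_k$, and the proof is complete.
\end{proof}

\begin{remark}
Fullness is needed in item (ii).
Let $A=\bC\oplus\O_2$ act on both sides of $X=\bC^2$ through its first summand.
Then $\La_X=\{\log2\}$, whereas no $R_{x,n}^k(1)$ with $k\geq1$ is invertible.
\end{remark}

\section{The finite and the infinite part}

Let $X$ have finite rank and let $\be>0$.
We recall the following from \cite[Theorems 4.6 and 6.1]{Kak17}.
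Every state in $\Eq_\be(\T_X)$ is a convex combination of a state in the finite part $\Eq_\be^{\fin}(\T_X)$ and a state in the infinite part $\Eq_\be^\infty(\T_X)$.
The infinite part consists of the equilibrium states that factor through $\O(A,X)$.
The finite part is parametrized by a bijection
\[
\Phi\colon\TS_\be(A):=\Big\{\tau\in\TS(A) \;\Big|\; \sum_ke^{-k\be}\nor{F^k\tau}<\infty\Big\}\to\Eq_\be^{\fin}(\T_X),
\]
which is a weak*-homeomorphism of compact sets whenever its range is closed.
We can now locate all the phase transitions.

\begin{theorem}\label{T:phase}
Let $X$ be a unital C*-correspondence of finite rank over $A$ and let $\be>0$.
Then $\La_X\cap\bR$ is closed, and the following hold.
\begin{enumerate}
\item $\Eq_\be^\infty(\T_X)\neq\mt$ if and only if $\be\in\La_X$. If $h_X^s>0$, then $h_X^s$ is the largest such $\be$.
\item If $\be\in\La_X$, then $\TS_{\be'}(A)\subsetneq\TS_{\be''}(A)$ whenever $0<\be'<\be<\be''$.
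\item If $\be$ lies in an open interval $(\be_1,\be_2)$ that misses $\La_X$, then $\TS_\be(A)=\{\tau \in \TS(A) \mid h_X^\tau\leq\be_1\}$. This set is weak*-compact, and $\Phi$ maps it homeomorphically onto $\Eq_\be(\T_X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
No state of $A$ vanishes on $J=A$, so Corollary \ref{C:main} gives $\La_X\cap\bR=\Sigma(\O(A,X))$, which is closed.
Item (i) follows from this and Theorem \ref{T:var}(i), since $\sup\La_X$ is attained.
The root test gives
\[
\{\tau \mid h_X^\tau<\be\}\subseteq\TS_\be(A)\subseteq\{\tau \mid h_X^\tau\leq\be\}.
\]
This proves (ii) and the formula in (iii).
Finally, in (iii) the infinite part is empty by (i).
Hence $\Eq_\be^{\fin}(\T_X)=\Eq_\be(\T_X)$, which is closed.
\end{proof}

Over an abelian algebra, a gap in $\La_X$ is always caused by an invariant ideal.

\begin{corollary}
Let $A$ be abelian and let $X\neq0$ have finite rank.
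Suppose that $(0)$ and $A$ are the only ideals $I$ with $\sca{X,IX}\subseteq I$.
Then $\Sigma(\O_X)=[h_X,h_X^s]$.
\end{corollary}

\begin{proof}
The hypothesis makes $X$ injective and full.
Hence $\O_X=\O(A,X)$ and $\nor{F\tau}\geq\nor{\tau}$ for every trace $\tau$.
So $\Sigma(\O_X)=\La_X$ is a compact subset of $[0,\infty)$ with endpoints $h_X$ and $h_X^s$.

Suppose that some $\be\in(h_X,h_X^s)$ is not in $\La_X$.
By Theorem \ref{T:phase}(iii), $\TS_\be(A)$ is a non-empty proper closed face of $\TS(A)$.
As $A$ is abelian, it consists of the states that vanish on some ideal $I\neq(0),A$.
If $\tau\in\TS_\be(A)$, then the normalization of $F\tau$ is also in $\TS_\be(A)$.
Therefore $\sum_i\tau(\sca{ax_i,ax_i})=F\tau(a^*a)=0$ for all $a\in I$ and $\tau \in \TS_\be(A)$, where $x$ is a finite unit decomposition.
Thus $ax_i\in XI$ for all $i$, and we reach the contradiction $\sca{X,IX}\subseteq I$.
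\end{proof}

\section{Product systems}\label{S:ps}

Let $X=\{X_n\}_{n\in\bZ_+^N}$ be a compactly aligned product system over $A$ with unital left actions $\phi_n$.
Let $\N\T(X)$ be its Toeplitz-Nica-Pimsner algebra, acting on the Fock module.
We rotate $X_n$ by $e^{ir|n|}$, where $|n|=n_1+\dots+n_N$.
We refer to \cite{ALN20, Kak20} for background.

For $C\subseteq[N]:=\{1,\dots,N\}$ write $1_C\in\bZ_+^N$ for its indicator, and write $n\perp C$ if $n_i=0$ for all $i\in C$.
Let $F^n$ be the transfer operator of $X_n$.
Then $F^mF^n\tau=F^{m+n}\tau$ whenever $F^n\tau$ is finite.
Put
\[
h_X^\tau:=\limsup_k\frac1k\log\sum_{|n|=k}\nor{F^n\tau},
\]
with the value $\infty$ if some $F^n\tau$ is infinite.
For a fixed $\be$ we write $L^n:=e^{-|n|\be}F^n$ and $L_i:=L^{1_{\{i\}}}$.

Let $I=\{I_C\}_{C\subseteq[N]}$ be a family of ideals of $A$ that act by compacts on every generating fibre.
We assume that
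\[
I_\mt=(0), \qquad I_D\subseteq I_C \text{ for } D\subseteq C, \qquad \sca{X_n,I_CX_n}\subseteq I_C \text{ for } n\perp C.
\]
Let $Q_C$ be the projection onto the sum of the $X_n$ with $n\perp C$.
For $a\in I_C$ and $D\subseteq C$, the operator $\phi_{1_D}(a)$ is compact by compact alignment.
Writing $\psi_n$ for the canonical representation of $\K X_n$, we get
\[
\pi(a)Q_C=\sum_{D\subseteq C}(-1)^{|D|}\psi_{1_D}(\phi_{1_D}(a))\in\N\T(X).
\]
Let $\N\O(I,X)$ be the quotient by the ideal that these elements generate.
In finite rank these are the algebras of \cite{Kak20}, and they include the Cuntz-Nica-Pimsner algebra.

By \cite[Sections 2, 3 and 9]{ALN20}, a tracial state $\tau$ is the restriction of some $\vphi\in\Eq_\be(\N\T(X))$ if and only if the $F^{1_C}\tau$ are finite and
\begin{equation}\label{eq:ALN}
\Delta_C\tau:=\prod_{i\in C}(1-L_i)\tau\geq0 \quad\text{for all } C\subseteq[N].
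\end{equation}
In that case the KMS-condition gives $\vphi(\pi(a)Q_C)=\Delta_C\tau(a)$ for $a\in I_C$.
As in Theorem \ref{T:LN}, the state $\vphi$ factors through $\N\O(I,X)$ if and only if all these numbers vanish.

\begin{theorem}\label{T:ps}
Let $\be\in\bR$.
Then $\Eq_\be(\N\O(I,X))\neq\mt$ if and only if there are $C\subseteq[N]$ and $\tau\in\TS(A)$ such that
\[
\tau|_{I_C}=0, \qquad h_X^\tau\leq\be \qquad\text{and}\qquad \limsup_k\nor{L^{k1_{C^c}}\tau}^{1/k}\geq1.
\]
\end{theorem}

\begin{proof}
Let $\tau$ be the restriction of a state in $\Eq_\be(\N\O(I,X))$.
Then $L^n\tau\leq\tau$ for all $n$, and so $h_X^\tau\leq\be$.
Choose $C$ maximal with $\tau_0:=\Delta_C\tau\neq0$.
By \eqref{eq:ALN}, $\Delta_D\tau$ decreases as $D$ grows, so that $0\leq\tau_0\leq\tau$.
Moreover $\tau_0$ vanishes on $I_C$, and $L_i\tau_0=\tau_0$ for $i\notin C$ by maximality.
Thus $C$ and the normalization of $\tau_0$ are as required.

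Conversely, fix $z\in(0,1)$ and put $T:=L^{1_{C^c}}$.
Since $h_X^\tau\leq\be$, we can define the trace $\rho:=\sum_nz^{|n|}L^n\tau$.
It satisfies $zL_i\rho\leq\rho$ for all $i$, and $T^k\rho\geq T^k\tau$.
As in Proposition \ref{P:exist}, there is a $k$ with $\nor{T^{k+1}\rho}>z\nor{T^k\rho}$.
Put $\nu:=T^k\rho/\nor{T^k\rho}$.
For every $D\subseteq[N]$ we have
\begin{equation}\label{eq:defect}
\nu_D:=\prod_{i\in D}(1-zL_i)\nu=\nor{T^k\rho}^{-1}\sum_{n\perp D}z^{|n|}T^kL^n\tau\geq0.
\end{equation}
Hence $\nu$ extends to an equilibrium state $\vphi_z$ of $\N\T(X)$ at $\be-\log z$, and $\vphi_z(\pi(a)Q_D)=\nu_D(a)$ for $a\in I_D$.

If $D\subseteq C$, then every term in \eqref{eq:defect} is a multiple of some $F^m\tau$ with $m\perp D$.
Since $\sca{X_m,I_DX_m}\subseteq I_D\subseteq I_C$, we get that $\nu_D$ vanishes on $I_D$.
If instead $D$ contains some $i\notin C$, then
\[
0\leq\nu_D\leq\nu-zL_i\nu\leq\nu-z^{|C^c|}T\nu,
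\]
and so $\nor{\nu_D}\leq1-z^{N+1}$.
Therefore any cluster point of $(\vphi_z)$ as $z\uparrow1$ is in $\Eq_\be(\N\T(X))$ and vanishes on all $\pi(I_D)Q_D$.
Thus it factors through $\N\O(I,X)$.
\end{proof}

Now let every fibre have finite rank.
The strong entropy $h_X^s$ of \cite{Kak20} is defined as in rank one.
One chooses a finite unit decomposition for each generating fibre, and sums the $\sca{x_\mu,x_\mu}$ over the multivariable words of total length $k$.
It is shown in \cite[Theorem D]{Kak20} that all equilibrium states are of finite type above $h_X^s$.
This bound is optimal for every $X$.

\begin{corollary}\label{C:ps}
Let $X$ be a unital product system of finite rank over $\bZ_+^N$.
Then $\N\T(X)$ has an equilibrium state at $\be>0$ that is not of finite type if and only if $\be=h_X^\tau$ for some $\tau\in\TS(A)$.
Moreover $h_X^s=\sup\{h_X^\tau \mid \tau \in \TS(A)\}$.
Hence, if $h_X^s>0$, then it is the largest such $\be$.
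\end{corollary}

\begin{proof}
By the decomposition of \cite[Theorem A]{Kak20}, such a state exists if and only if $\vphi(Q_{\{i\}})=0$ for some $\vphi\in\Eq_\be(\N\T(X))$ and some $i$.
In that case the restriction $\tau$ of $\vphi$ satisfies $L_i\tau=\tau$ and $L^n\tau\leq\tau$ for all $n$.
Hence $h_X^\tau=\be$.

Conversely let $h_X^\tau=\be$, and define $\rho$ as in the previous proof.
There are $n$ and $i$ with $\nor{L_iL^n\rho}>z\nor{L^n\rho}$, as otherwise $\nor{L^n\tau}\leq z^{|n|}\nor{\rho}$ for all $n$.
As in \eqref{eq:defect}, the normalization of $L^n\rho$ extends to an equilibrium state $\vphi_z$ at $\be-\log z$, and $\vphi_z(Q_{\{i\}})<1-z^2$.
Take a cluster point along a sequence $z\uparrow1$ on which $i$ is constant.

For the formula, write $X^{(i)}$ for the $i$-th generating fibre.
By \cite[Theorem D(1)]{Kak20} and Theorem \ref{T:var}(i) we have
\[
\sup_\tau h_X^\tau\leq h_X^s=\max_ih^s_{X^{(i)}}=\max_i\sup_\tau h^\tau_{X^{(i)}}\leq\sup_\tau h_X^\tau.
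\]
The supremum is attained, by the same argument as in rank one.
\end{proof}

\section{Comments and applications}\label{S:ex}

\subsection{Unit decompositions in infinite rank}

The statements in Section 3 do not need finite rank, so it is natural to ask whether \eqref{eq:intro2} does.
The following example shows that continuity of $\tau \mapsto \nor{F\tau}$ in Theorem \ref{T:var}(i) cannot be weakened to boundedness.

\begin{example}\label{E:counter}
Fix $d\geq2$.
We construct a countably generated $X$ over a unital AF algebra $A$ with
\[
\nor{F\tau}\leq d \ \text{ and } \ h_X^\tau=-\infty \ \text{ for all } \tau\in\TS(A), \qquad\text{but}\qquad h_X^s=\log d.
\]
Define inductively
\[
B_0:=\bC, \qquad C_n:=c_0(\bN,B_n), \qquad B_{n+1}:=M_{n+1}(C_n)+\bC1.
\]
An element $b\in B_{n+1}$ is thus a sequence $(b(w))_{w\in\bN}$ in $M_{n+1}(B_n)$ that converges to a scalar $b(\infty)$.
Let $C$ be the $c_0$-sum of the $C_n$, and put $A:=C+\bC1$.
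We write $a\in C$ as a family of elements $a_{n,v}\in B_n$, and we let $p_{n,v}$ be the unit of the $(n,v)$-th summand.

Fix a bijection $(v,w)\mapsto v*w$ from $\bN^2$ onto $\bN$.
Define an endomorphism $\al$ of $C$ by
\[
\al(a)_{0,v}:=0 \quad\text{and}\quad \al(a)_{n+1,v}(w):=e_{11}\otimes a_{n,v*w},
\]
and extend it unitally to $A$.
Let $X:=C^d$ as a right Hilbert $A$-module, where $a \in A$ acts on the left by multiplying each coordinate by $\al(a)$.

The vectors with one coordinate equal to some $p_{n,v}$ and all others zero form a unit decomposition.
It has $M_1=d$, so that $h_X^s\leq\log d$.
It also gives $F\tau(a)=d\sum_{n,v}\tau(p_{n,v}\al(a))$.
Put $t_n(\tau):=\nor{\tau|_{C_n}}$.
For a positive contraction $a\in C_n$, the element $\al(a)$ has $n+1$ mutually orthogonal equivalent copies in $C_{n+1}$.
Therefore
\[
\nor{F\tau}=d\sum_nt_n(\tau)\leq d\nor{\tau} \quad\text{and}\quad t_n(F\tau)\leq\frac{d}{n+1}\,t_{n+1}(\tau).
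\]
Iterating gives $\nor{F^{k+1}\tau}\leq d^{k+1}/k!$ for $\tau\in\TS(A)$, and so $h_X^\tau=-\infty$.

Now let $x$ be any unit decomposition and let $0<\la<d$.
Fix $n$ and $v$, and let $b_{i,r}\in B_{n+1}$ be the $(n+1,v)$-th entry of the $r$-th coordinate of $x_i$.
Then $\sum_ib_{i,r}b_{i,r}^*=1$ for each $r$, and so $\sum_{i,r}|b_{i,r}(\infty)|^2=d$.
Choose $m$ such that $s:=\sum_{i\leq m}\sum_r|b_{i,r}(\infty)|^2>\la$.
As $w\to\infty$, the maps
\[
M_{n+1}(B_n)\ni g\mapsto\sum_{i\leq m}\sum_rb_{i,r}(w)^*\,g\,b_{i,r}(w)
\]
converge in operator norm to multiplication by $s$.
For a large $w$ they are therefore bounded below by $\la$.
We apply this to $g=e_{11}\otimes a_{n,v'}$, where $v':=v*w$, and obtain
\[
\nor{R_{x,m'}(a)_{n+1,v}}\geq\la\nor{a_{n,v'}} \quad\text{for all } 0\leq a\in C \text{ and } m'\geq m.
\]
Start at any summand of level $k$ and use this estimate $k$ times, descending to level $0$.
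We find $v_0$ and $m'$ with
\[
\nor{R_{x,m'}^k(1)}\geq\nor{R_{x,m'}^k(p_{0,v_0})}\geq\la^k.
\]
Hence $M_k(x)\geq d^k$ for all $k$, and so $h_X^s=\log d$.
\end{example}

\subsection{Non-unital coefficients}

Theorem \ref{T:LN} remains true for non-degenerate correspondences over non-unital algebras \cite{LN04}.
The parts of Theorem \ref{T:main} that do not use compactness then show that $\T_X$ has equilibrium states above $\inf\La_X$ and none below it.
For $\O_X$ no criterion in terms of the numbers $\nor{F^k\tau}$ is possible.

\begin{example}
Let $A=c_0(\bZ)$.
Let $X_0$ and $X_1$ both be the Hilbert module $A^d$, with left actions $(a\xi)(n)=a(n+j)\xi(n)$ for $j=0,1$.
In both cases $\nor{F^k\tau}=d^k$ for all $\tau \in \TS(A)$ and all $k$.
For $X_0$ every trace solves $F\tau=d\tau$.
For $X_1$ a solution of $F\tau=e^\be\tau$ is a summable two-sided geometric sequence, and hence zero.
So $\O_{X_0}$ has equilibrium states at $\log d$, while $\O_{X_1}$ has none at any $\be$.

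Viewed over the unitization of $A$, the same modules are unital correspondences of infinite rank.
They still have the same numbers $\nor{F^k\tau}$, and only the first admits a state with $F\tau=e^\be\tau$.
Thus in infinite rank the entropies do not detect the states of infinite type in the sense of \cite{LN04}.
\end{example}

\subsection{The possible phase diagrams}

A finite graph has only finitely many phase transitions.
In contrast, finite rank correspondences over abelian algebras realize every non-empty compact subset of $[0,\infty)$.
Compare with the non-commutative constructions of \cite{BEH80}.

\begin{example}
Let $K\subseteq[0,\infty)$ be non-empty and compact, and fix an integer $m\geq2$ with $\log m\geq\max K$.
Let $Y$ be the set of $y\in\{0,1\}^\bZ$ for which there is a number $s(y)\in(\log m)^{-1}K$ with
\[
|y_i+\dots+y_{i+k-1}-k\,s(y)|\leq1 \quad\text{for all } i\in\bZ \text{ and } k\geq1.
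\]
Then $Y$ is compact and invariant under the shift $S$.
The function $s$ is uniquely determined and has closed graph, so it is continuous.
It takes every value $u \in (\log m)^{-1}K$, as is seen from $y_i=\lfloor(i+1)u\rfloor-\lfloor iu\rfloor$.

Let $A=C(Y)$, and let $X$ be the module of sections of the bundle whose fibre at $y$ has dimension $m^{y_0}$.
Define the left action by $(a\xi)(y)=a(Sy)\xi(y)$.
Then $X$ is injective and of finite rank, and
\[
\nor{F^k\tau}=\int_Ym^{y_0+\dots+y_{k-1}}\,d\tau(y).
\]
This integral is within a factor $m$ of $\int_Ym^{ks(y)}\,d\tau(y)$.
Hence $h_X^\tau$ is $\log m$ times the maximum of $s$ on the support of $\tau$, and so $\La_X=K$.
Corollary \ref{C:main} gives $\Sigma(\O_X)=K$ and $\Sigma(\T_X)=[\min K,\infty)$.
\end{example}

\end{document}
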